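\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\sU{\mathcal U}\def\sE{\mathcal E}\def\sG{\mathcal G}\def\sC{\mathcal C}
\def\bZ{\mathbb Z}\def\bR{\mathbb R}
\def\bP{\mathbf P}\def\bE{\mathbf E}
\def\lam{\lambda}\def\eps{\varepsilon}\def\gam{\gamma}
\def\Reff{R_{\rm eff}}

\begin{document}

\title{Sharp tails and fluctuations for the heat kernel and volume\\ of the two-dimensional uniform spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the averaged heat kernel of the two-dimensional uniform spanning tree satisfies a sub-Gaussian upper bound with walk dimension $13/4$. This matches the lower bound of Barlow, Croydon and Kumagai and confirms their conjecture. We also find the exact order of both tail exponents for the volume of an intrinsic ball. It follows that the almost sure fluctuations of the volume have order $(\log\log r)^{2/5}$ upwards and $(\log\log r)^{-3/5}$ downwards. Finally, we show that those of the quenched on-diagonal heat kernel have order $(\log\log n)^{3/13}$ and $(\log\log n)^{-10/13+o(1)}$.
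\end{abstract}

\section{Introduction}

This paper concerns the uniform spanning tree (UST) $\sU$ of $\bZ^2$. It was constructed by Pemantle \cite{Pem}, is almost surely one-ended, and can be generated from loop-erased random walks by Wilson's algorithm \cite{Wil}; see \cite{BLPS,LP} for background. Barlow and Masson \cite{BM10,BM11} found the exponents that govern the simple random walk on $\sU$, and scaling limits were obtained in \cite{BCK17,HS}. Barlow, Croydon and Kumagai \cite{BCK} then showed that rare configurations of $\sU$ affect both the averaged and the quenched heat kernel. Their upper and lower bounds for these effects have different exponents. Our purpose is to identify the true exponents.

We write $\bP$ and $\bE$ for the law of $\sU$ and its expectation. Let $|x|$ be the $\ell^\infty$ norm, and $Q(x,r)=\{y\in\bZ^2:|y-x|\le r\}$. The path in $\sU$ from $x$ to $y$ is $\gam(x,y)$, its length is $d(x,y)$, and $\gam(x,\infty)$ is the infinite path from $x$. We set $B(x,r)=\{y:d(x,y)\le r\}$ and $V(x,r)=|B(x,r)|$. The measure $\mu$ gives each vertex its degree in $\sU$, so that $|A|\le\mu(A)\le4|A|$. The growth exponent of the loop-erased walk, the fractal dimension and the walk dimension are
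\[\kappa=\frac54,\qquad d_f=\frac2\kappa=\frac85,\qquad d_w=1+d_f=\frac{13}5 .\]
Let $X$ be the simple random walk on $\sU$, with quenched law $P_x$ and expectation $E_x$. Its heat kernel and smoothed heat kernel are
\[p_n(x,y)=\frac{P_x(X_n=y)}{\mu(\{y\})},\qquad \tilde p_n=\frac{p_n+p_{n+1}}2 .\]

By \cite[Theorem 1.4]{BCK}, $\bE\tilde p_n(0,x)$ is bounded below and above by expressions of the form
\[c\,n^{-d_f/d_w}\exp\Big\{-c'\big(|x|^{\kappa d_w}/n\big)^{\theta/(d_w-1)}\Big\},\]
with $\theta=\theta_1=32/45$ in the lower bound and an unspecified $\theta=\theta_2>0$ in the upper bound. It is conjectured in \cite[Remark 1.5]{BCK} that one can take $\theta_2=\theta_1$. Our first main result is that this is so.

\begin{theorem}\label{T:avg}
There exist $c_1,\dots,c_4\in(0,\infty)$ such that, for all $x=(x_1,x_2)\in\bZ^2$ and $n\ge1\vee(|x_1|+|x_2|)$,
\[c_1n^{-8/13}\exp\Big\{-c_2\Big(\frac{|x|^{13/4}}n\Big)^{4/9}\Big\}\le\bE\tilde p_n(0,x)\le c_3n^{-8/13}\exp\Big\{-c_4\Big(\frac{|x|^{13/4}}n\Big)^{4/9}\Big\}.\]
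\end{theorem}

The lower bound is the one just quoted from \cite{BCK}; we prove the upper bound. By \cite[Theorem 1.8(c)]{BCK}, $n^{8/13}\bE\tilde p_{\lfloor tn\rfloor}(0,[xn^{4/13}])$ converges to the averaged density $q_t(x)$ of the limiting diffusion, where $[\cdot]$ is the nearest lattice point. The following is therefore immediate.

\begin{cor}
The bounds of Theorem \ref{T:avg}, with $t$ in place of $n$, hold for $q_t(x)$ for all $t>0$ and $x\in\bR^2$.
\end{cor}

We next consider volumes. By \cite[Theorem 1.2]{BM11} and \cite[Lemma 4.1]{BCK}, the upper tail of $r^{-d_f}V(0,r)$ has a stretched exponential decay with exponent between $1/3$ and $5$. For the lower tail the known range is $1/9$ to $5/3$.

\begin{theorem}\label{T:tails}
There exist $c,C\in(0,\infty)$ such that, for $r,\lam\ge1$,
\begin{align}
e^{-C\lam^{5/2}}\mathbf 1_{\{\lam\le cr^{2/5}\}}&\le\bP\big(V(0,r)\ge\lam r^{d_f}\big)\le Ce^{-c\lam^{5/2}},\label{e:big}\\
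e^{-C\lam^{5/3}}\mathbf 1_{\{\lam\le cr^{3/5}\}}&\le\bP\big(V(0,r)\le\lam^{-1}r^{d_f}\big)\le Ce^{-c\lam^{5/3}}.\label{e:small}
\end{align}
\end{theorem}

The restrictions on $\lam$ are necessary, because $r<V(0,r)\le9r^2$. These tails determine the order of the volume fluctuations discovered in \cite[Theorem 1.1]{BCK}.

\begin{theorem}\label{T:vol}
$\bP$-a.s.,
\[0<\limsup_{r\to\infty}\frac{\mu(B(0,r))}{r^{d_f}(\log\log r)^{2/5}}<\infty,\qquad
0<\liminf_{r\to\infty}\frac{\mu(B(0,r))}{r^{d_f}(\log\log r)^{-3/5}}<\infty .\]
\end{theorem}

\begin{remark}
The upward fluctuations in \cite[Theorem 1.1]{BCK} have exponent $1/5$. That theorem also asserts that the above $\liminf$ is zero, which is incompatible with Theorem \ref{T:vol}. The construction used there shows that the $\liminf$ is finite, and so gives the assertion with any exponent smaller than $3/5$. None of the results that we quote depends on the endpoint case.
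\end{remark}

For the quenched heat kernel, \cite[Corollary 1.2]{BCK} gives downward fluctuations with exponent $1/13$, and upward fluctuations with some positive exponent. Related results for other models can be found in \cite{ACK,FHK,SW}. We determine both exponents.

\begin{theorem}\label{T:hk}
$\bP$-a.s.,
\begin{equation}\label{e:hksup}
0<\limsup_{n\to\infty}\,(\log\log n)^{-3/13}\,n^{8/13}p_{2n}(0,0)<\infty,
\end{equation}
and
\begin{equation}\label{e:hkinf}
\liminf_{n\to\infty}\,(\log\log n)^{\alpha}\,n^{8/13}p_{2n}(0,0)=\begin{cases}0,&\alpha<10/13,\\ \infty,&\alpha>10/13.\end{cases}
\end{equation}
\end{theorem}

We do not decide the case $\alpha=10/13$. Note that the largest balls in Theorem \ref{T:vol} only give the exponent $2/13$ in \eqref{e:hkinf}. The smallest values of the heat kernel come instead from a branching system of thin corridors, which carries the walk away from the origin.

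The main tool is the negative association of the UST, due to Feder and Mihail \cite{FM}. We split the irregularity of a box into three local and monotone properties. Each of them can then be controlled along lattice animals as though the boxes were independent, by the counting argument familiar from \cite{CGGK}. (Monotonicity in the boundary conditions was used to decouple crossings of spanning trees in \cite{ABNW}.) To produce rare configurations we steer the walks in Wilson's algorithm along tubes, and shield one path by another. Both ideas come from \cite{BCK}; here they are used on many scales at once.

Section \ref{S:NA} contains the lattice animal estimates, and Section \ref{S:force} the basic constructions. Theorems \ref{T:tails} and \ref{T:vol} are proved in Section \ref{S:vol}. In Section \ref{S:hk} we prove Theorems \ref{T:avg} and \ref{T:hk}, except for the case $\alpha<10/13$ of \eqref{e:hkinf}, which occupies Section \ref{S:spread}. Theorem \ref{T:avg} needs only Lemma \ref{L:box}, Proposition \ref{P:animal}(i) and the first part of Section \ref{S:hk}. The constants $c,C$ may change from line to line. Paths in $\sU$ are self-avoiding, and diameters refer to $|\cdot|$ unless we say otherwise.

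\section{Negative association and the UST}\label{S:NA}

We use three known estimates. Those from \cite{BM11} are stated using the fact that a loop-erased walk run to distance $n$ has expected length of order $n^\kappa$ \cite{Law}.

\begin{itemize}
\item[(I1)] \cite[Proposition 2.9]{BCK}. Let $F(\lam,n)$ be the event that
\[V(x,r)\ge\lam^{-1}r^{d_f}\quad\text{and}\quad B(x,r)\subseteq Q(x,\lam r^{1/\kappa})\]
for all $x\in Q(0,n)$ and $1\vee e^{-\lam^{1/40}}n^\kappa\le r\le n^\kappa$. For $n,\lam\ge1$, $\bP(F(\lam,n)^c)\le Ce^{-c\lam^{1/16}}$.

\item[(I2)] \cite[Theorem 2.2]{BM11}, from \cite{BM10}. Suppose that $D\subset\bZ^2$, and that for each $z\in D$ some lattice path in $D^c$ starts within Euclidean distance $n+1$ of $z$ and ends at Euclidean distance more than $2n$ from $z$. Then the loop erasure of a simple random walk stopped on leaving $D$ has length more than $\lam n^\kappa$ with probability at most $Ce^{-c\lam}$. The same bound holds for the length of $\gam(0,\infty)$ up to its first exit from $Q(0,n)$.

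\item[(I3)] \cite[Theorem 1.1]{BM11}. For $n,\lam\ge1$, with probability at least $1-C\lam^{-1/4}$ we have $Q(0,n)\subseteq B(0,\lam n^\kappa)\subseteq Q(0,\lam n)$.
\end{itemize}

We also use that the planar dual of $\sU$ is a UST of the dual lattice \cite{BLPS}.

Negative association is the following property. Let $f_1,\dots,f_k$ be non-negative functions of the edge configuration which depend on disjoint finite sets of edges, and which are all increasing or all decreasing. Then
\begin{equation}\label{e:NA}
\bE\prod_if_i(\sU)\le\prod_i\bE f_i(\sU).
\end{equation}
For finite graphs see \cite{FM} and \cite[Theorem 6.5]{Ly}; the inequality passes to weak limits.

For a finite tree $T\subset\bZ^2$, write $\bP_T=\bP(\cdot\mid T\subseteq\sU)$. This is the law of the UST of the graph with $T$ contracted. It therefore satisfies \eqref{e:NA}, and is generated by Wilson's algorithm with root $T$. Moreover, \eqref{e:NA} gives
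\begin{equation}\label{e:dom}
\bP_T(A)\le\bP(A)\quad\text{if $A$ is increasing and depends on finitely many edges, none in $T$.}
\end{equation}

Fix an integer $m\ge1$. For $z\in\bZ^2$ define the box $Q_z=mz+\{0,\dots,m-1\}^2$, and let $\hat Q_z=\bigcup_{|z'-z|\le2}Q_{z'}$. The residue of $z$ modulo $5$ divides the boxes into $25$ \emph{classes}. Within a class the sets $\hat Q_z$ are disjoint. Given $\delta\in(0,1)$, put
\[s=\delta m^\kappa .\]
We call $Q_z$ \emph{short} if $B(y,s)\not\subseteq Q(y,m)$ for some $y\in Q_z$. We call it \emph{thin} if, for some $y\in Q_z$, fewer than $\delta^3m^2$ vertices are joined to $y$ by a path of $\sU$ inside $\hat Q_z$ of length at most $s/10$. Both events make sense for any subgraph of $\bZ^2$ and depend only on the edges in $\hat Q_z$. The first is increasing and the second is decreasing. If neither occurs, then every $y\in Q_z$ is \emph{good}, by which we mean that
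\begin{equation}\label{e:good}
B(y,s)\subseteq Q(y,m)\quad\text{and}\quad V(y,s/10)\ge\delta^3m^2 .
\end{equation}

\begin{lemma}\label{L:box}
The quantity $\eta(\delta)=\sup_{m}\bP(Q_0\text{ is short or thin})$ tends to $0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Let $\delta$ be small. If $s<10$, then $s\le m$ and $\delta^3m^2\le1$, so neither event can occur. If $s\ge10$, take $\lam=\delta^{-1/\kappa}$. On $F(\lam,m)$, each $y\in Q_0$ satisfies $B(y,s)\subseteq Q(y,m)$ and $V(y,s/10)\ge c\delta^{12/5}m^2\ge\delta^3m^2$. Now apply (I1).
\end{proof}

To bound lengths from above we need a third local quantity. Call $y$ a \emph{trunk vertex} at scale $m$ if $\sU$ contains two paths from $y$ to $Q(y,m)^c$ that have only $y$ in common. Let $W_z=W_z^{(m)}$ be the number of trunk vertices in $Q_z$. This is an increasing function of the edges in $\hat Q_z$. H\"older's inequality over the classes and \eqref{e:NA} give, for finite $A\subset\bZ^2$ and $\theta\ge0$,
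\begin{equation}\label{e:holder}
\bE\exp\Big(\theta\sum_{z\in A}W_z\Big)\le\big(\bE e^{25\theta W_0}\big)^{|A|/25}.
\end{equation}
This inequality upgrades tightness to an exponential moment. (For a single curve in the continuum, sharp estimates of this kind are given in \cite{Zhan}.)

\begin{lemma}\label{L:trunk}
There exists $a>0$ such that $\bE\exp(aW_0^{(m)}/m^\kappa)\le2$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Let $Q'$ be the union of the nine boxes with $|z|\le1$, and suppose that none of them is short or thin. We claim that $W_0\le98\delta^{-2}m^\kappa$. If $s<1$ this follows from $W_0\le m^2$, so let $s\ge1$.

Take a maximal set $\Lambda\subseteq Q'$ with mutual $d$-distances greater than $s/5$. The balls $B(v,s/10)$, $v\in\Lambda$, are disjoint, so $|\Lambda|\le49\delta^{-3}$ by \eqref{e:good}. Let $y\in Q_0$ be a trunk vertex. One of its two paths leads away from infinity, and has length more than $s$. Its vertex $w$ with $d(y,w)=\lfloor s\rfloor$ lies in $Q'$, so some $v\in\Lambda$ has $d(v,w)\le s/5<\lfloor s\rfloor$. Then $\gam(v,\infty)$ reaches $y$ within $2s$ steps. Thus $W_0\le2s|\Lambda|$, which proves the claim. By Lemma \ref{L:box}, there is therefore $M_0$ with $\bP(W_0>M_0m^\kappa)\le2^{-102}$ for all $m$.

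Choose $a$ so small that $e^{aM_0}\le3/2$ and the lemma holds for $m\le50$. For $m>50$ we use induction. Let $m'=\lceil m/50\rceil\le m/25$. The box $Q_0$ is covered by $2500$ boxes of side $m'$, and a trunk vertex at scale $m$ is also one at scale $m'$. Since $50(m')^\kappa\le m^\kappa$, the bound \eqref{e:holder} at scale $m'$ gives $\bE\exp(2aW_0^{(m)}/m^\kappa)\le2^{100}$. By Cauchy--Schwarz,
\[\bE\exp(aW_0^{(m)}/m^\kappa)\le e^{aM_0}+(2^{100}2^{-102})^{1/2}\le2.\qedhere\]
\end{proof}

An \emph{animal} is a finite set of boxes whose indices form a connected subset of $\bZ^2$ containing $0$. There are at most $16^k$ animals with $k$ boxes. The following is the key estimate.

\begin{prop}\label{P:animal}
For each $K\ge1$ there exist $\delta\in(0,1)$ and $M<\infty$ such that, for all integers $m,N\ge1$, the following event $\sG_K(m,N)$ has probability at least $1-2e^{-KN}$.
\begin{itemize}
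\item[(i)] Every path in $\sU$ that starts in $Q_0$ and meets at least $N$ boxes contains good vertices $y_1,\dots,y_k$, with $k\ge N/50$ and $|y_i-y_j|>4m$ for $i\ne j$.
\item[(ii)] Every animal with at most $100N$ boxes contains at most $MNm^\kappa$ trunk vertices.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that more than half of the boxes in an animal of size $l$ are short or thin. Then some $\lceil l/100\rceil$ of them belong to one class and are all short or all thin. By \eqref{e:NA}, the probability that this happens for some animal of size at least $N$ is at most
\[\sum_{l\ge N}2\cdot16^l\,2^l\,\eta(\delta)^{l/100},\]
which is at most $e^{-KN}$ if $\delta$ is small. Otherwise, a path as in (i) meets at least $N/50$ boxes of one class that are neither short nor thin. We choose a vertex of the path in each of them.

For (ii) it is enough to consider animals of size exactly $100N$. By \eqref{e:holder} and Lemma \ref{L:trunk}, the probability of failure is at most $16^{100N}2^{4N}e^{-aMN/25}$. This is at most $e^{-KN}$ if $M$ is large.
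\end{proof}

We always list the $y_j$ in the order in which the path visits them. By \eqref{e:good}, the balls $B(y_j,s)$ are disjoint, and $d(y_j,y_{j+1})>s$. In particular, if $N\ge100$, then on $\sG_K(m,N)$
\begin{equation}\label{e:fpp}
\text{every path in $\sU$ from $Q_0$ of diameter at least $Nm$ has length more than }\delta Nm^\kappa/100.
\end{equation}

\section{Forcing paths}\label{S:force}

Let $x_0,\dots,x_N\in\bZ^2$ satisfy $|x_i-x_{i-1}|\le m$. A simple random walk on $\bZ^2$ from $x_0$ \emph{follows this chain at mesh $m$} if it visits $Q(x_1,m),\dots,Q(x_N,m)$ in turn, staying in $Q(x_i,3m)$ during the $i$th leg. Each leg has probability at least $c$.

Suppose that $T$ is a connected set that contains $x_N$ and has diameter at least $\lfloor m2^{-N}\rfloor$. From $Q(x_N,m)$, the walk hits $T$ before leaving $Q(x_N,3m)$ with probability at least $c/N$. Indeed, it suffices to come within distance of order $m2^{-N}$ of $x_N$ and then make a loop around $x_N$, or to hit $x_N$ if this distance is bounded; see \cite[Chapter 6]{LL}. Hence
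\begin{equation}\label{e:follow}
\text{the walk follows the chain and then hits $T$ in this way with probability at least }e^{-CN}.
\end{equation}
We write $\gam(x,T)$ for the path in $\sU$ from $x$ to a subtree $T$.

\begin{lemma}\label{L:tube}
Let $m,N\ge1$ be integers and $|x-y|\le Nm$. Let $T$ be a finite tree containing $y$, of diameter at least $\lfloor m2^{-N}\rfloor$. With $\bP_T$-probability at least $e^{-CN}$, the path $\gam=\gam(x,T)$ has the following properties.
\begin{itemize}
\item[(a)] It stays within distance $4m$ of the segment $[x,y]$. If the segment is parallel to an axis, then $\gam$ never retreats towards $x$ by more than $6m$ in that coordinate.
\item[(b)] Its length is at most $CNm^\kappa$.
\item[(c)] If $N\ge400$, each subpath of diameter at least $Nm/4$ has length at least $cNm^\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
The path $\gam$ is the loop erasure of a walk from $x$ stopped on hitting $T$. Apply \eqref{e:follow} to a chain along the segment. The resulting event has probability at least $e^{-C_1N}$, and implies (a) because loop erasure preserves order.

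Let $D$ be the set of vertices outside $T$ and within $4m$ of the segment. On our event, $\gam$ is the loop erasure of the walk stopped on leaving $D$. By (I2), with $n=Cm$ and $\lam$ a large multiple of $N$, we lose probability at most $\frac14e^{-C_1N}$ by requiring (b).

If (a) holds and (c) fails, then $\sU$ contains a path that starts within $4m$ of the segment, uses no edge of $T$, has diameter at least $Nm/4$, and has length less than $cNm^\kappa$. This event is increasing. By \eqref{e:dom}, \eqref{e:fpp} and a sum over the starting box, it has $\bP_T$-probability at most $CNe^{-K\lfloor N/4\rfloor}$ if $c=c(K)$ is small. For large $K$ this is at most $\frac14e^{-C_1N}$.
\end{proof}

Our constructions start from a small tree around the origin. A tree $T$ is an \emph{$(m,k)$-seed} if $Q(0,m2^{-k})\subseteq T\subseteq Q(0,m)$ and all of its vertices are within distance $m^\kappa$ of $0$ in $T$. Let $\sU[n]$ be the smallest subtree of $\sU$ containing $Q(0,n)$. By (I3), or trivially if $m2^{-k}<1$,
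\begin{equation}\label{e:seed}
\bP\big(\sU[m2^{-k}]\text{ is an $(m,k)$-seed}\big)\ge1-C2^{-k/4}.
\end{equation}
For almost sure statements we use the scales $m_i=2^{i^2}$, for which $\log\log m_i\sim2\log i$.

\begin{lemma}\label{L:BC}
Let $k_i\to\infty$ with $k_i\le i$. Suppose that, for large $i$, the event $A_i$ depends only on the edges in $Q(0,2^im_i)$, and $\bP_T(A_i)\ge1/i$ for every $(m_i,k_i)$-seed $T$. Then almost surely $A_i$ occurs infinitely often.
\end{lemma}

\begin{proof}
The trees $T_i=\sU[m_i2^{-k_i}]$ generate a filtration. Since $m_{i+1}2^{-k_{i+1}}\ge2^im_i$, the event $A_i$ is determined by $T_{i+1}$. Let $\xi_i$ be the indicator that $T_i$ is an $(m_i,k_i)$-seed, so that $\bP(A_i\mid T_i)\ge\xi_i/i$. By \eqref{e:seed}, $(\log I)^{-1}\sum_{i\le I}\xi_i/i\to1$ in probability. Hence $\sum_i\xi_i/i=\infty$ almost surely, and the conditional Borel--Cantelli lemma applies.
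\end{proof}

The next lemma places the origin at the closed end of a long corridor.

\begin{lemma}\label{L:corr}
There exists $N_0$ such that, for $N\ge N_0$ and $m\ge1$, there is a decreasing event $\sC(m,N)$ with the following properties. It depends only on the edges in $Q(0,3Nm)\setminus Q(0,m)$, and has probability at least $e^{-CN}$. When it occurs, the component $D$ of $0$ in the restriction of $\sU$ to $Q(0,Nm)$ satisfies $D\subseteq[-14m,Nm]\times[-14m,14m]$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the polygonal curve through $(2Nm,10m)$, $(-10m,10m)$, $(-10m,-10m)$ and $(2Nm,-10m)$. Let $u,v$ be dual vertices next to its two ends. Define $\sC(m,N)$ to be the event that the dual tree contains a path from $u$ to $v$ within distance $4m$ of $\Gamma$.

Generate the dual tree by Wilson's algorithm with root $v$. By \eqref{e:seed}, with probability at least $1/2$ we first obtain an $(m,N)$-seed centred at $v$. Applying \eqref{e:follow} to a chain along $\Gamma$ gives the probability bound. The dual path and the segment $[u,v]$ form a closed curve which separates $0$ from the complement of $[-14m,\infty)\times[-14m,14m]$. A path of $\sU$ inside $Q(0,Nm)$ can cross neither part of this curve.
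\end{proof}

\section{Volume tails and fluctuations}\label{S:vol}

To fill a square of side $Nm$ with a ball of radius $CNm^\kappa$, the comb of \cite{BCK} forces $N^2$ boxes. We show that order $N$ boxes suffice, if the shorter branches are forced at a coarser mesh.

\begin{prop}\label{P:big}
Let $N$ be a power of $8$, and let $T$ be an $(m,N)$-seed. With $\bP_T$-probability at least $e^{-CN}$, at least $c_1N^2m^2$ vertices are joined to $0$ by paths of $\sU$ inside $Q(0,6Nm)$ of length at most $C_1Nm^\kappa$.
\end{prop}

\begin{proof}
Write $N=8^J$ and $L=Nm$. For $0\le j\le J$ set
\[\ell_j=2^{-j}L,\qquad w_j=4^jm,\qquad N_j=\ell_j/w_j=8^{-j}N,\qquad\Lambda_j=\ell_j\bZ^2\cap[0,L]^2 .\]
We run Wilson's algorithm from the points of $\Lambda_0,\dots,\Lambda_J$ in turn. For $x\in\Lambda_j$ we require the conclusions of Lemma \ref{L:tube}, with parameters $w_j,N_j$ and with $y$ a nearest point of $\Lambda_{j-1}$. When $j=0$ we take $y=0$. The diameter condition holds for $j=0$ because $T$ is a seed, and afterwards because the tree has diameter at least $L$. All of the requirements are met with probability at least $\exp(-C\sum_j4^jN_j)\ge e^{-C'N}$.

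We treat the points of $\Lambda_j$ in $121$ batches, according to $x/\ell_j$ modulo $11$. The branch from $x$ lies in $Q(x,5\ell_j)$, so the branches in one batch are disjoint. Each batch therefore increases the intrinsic radius of the tree by at most $CN_jw_j^\kappa=C2^{-j/2}Nm^\kappa$. The final tree $T'$ thus lies in $B(0,CNm^\kappa)$.

Every vertex $x\in[0,L]^2$ is within distance $\ell_J=w_J$ of $\Lambda_J\subseteq T'$. By Lemma \ref{L:tube} with $N=1$, with $\bP_{T'}$-probability at least $c$ the path $\gam(x,T')$ stays in $Q(0,6L)$ and has length at most $Cw_J^\kappa\le CNm^\kappa$. So, with probability at least $c/2$, this holds for a proportion at least $c/2$ of these vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tails}]
For the upper bounds we may assume that $\lam$ is large. We use Proposition \ref{P:animal} with $K=1$.

If $V(0,r)\ge\lam r^{d_f}$, then $B(0,r)$ contains a vertex $x$ with $|x|\ge R:=\lam^{1/2}r^{4/5}/3$. In particular $r\ge R$. Take $m=\lceil(200r/\delta R)^4\rceil$ and $N=\lfloor R/m\rfloor$. Then $N\ge c\lam^{5/2}$ and $\delta Nm^\kappa/100\ge r$. By \eqref{e:fpp}, $\sG_1(m,N)$ fails. This gives the upper bound in \eqref{e:big}.

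For \eqref{e:small}, note that every vertex of $\gam(0,\infty)$ after its first exit from $Q(0,2m)$ is a trunk vertex. By (I2), there is $M'$ such that this exit takes at most $M'Nm^\kappa$ steps with probability at least $1-Ce^{-N}$. Suppose that this and $\sG_1(m,N)$ both occur. By (ii), the first $(M+M'+1)Nm^\kappa$ steps of $\gam(0,\infty)$ meet at least $N$ boxes. By (i), they then contain the centres of at least $N/50$ disjoint balls of radius $s/10$ and volume at least $\delta^3m^2$. Hence
\[\bP\big(V(0,C_2Nm^\kappa)<c_2Nm^2\big)\le Ce^{-N}.\]
We may assume that $\lam\le r^{3/5}$. Take $m=\lceil A(r^{3/5}/\lam)^{4/3}\rceil$ and $N=\lfloor r/(C_2m^\kappa)\rfloor$, where $A$ is a large constant. Then $N\ge c\lam^{5/3}$, and $c_2Nm^2\ge(c_2/2C_2)rm^{3/4}>\lam^{-1}r^{d_f}$. This gives the upper bound in \eqref{e:small}.

For the lower bound in \eqref{e:big}, let $N$ be the least power of $8$ exceeding $A\lam^{5/2}$, and let $m=\lfloor(r/C_1N)^{1/\kappa}\rfloor$. The restriction on $\lam$ ensures that $m\ge1$. If $A$ is large, then $c_1N^2m^2\ge cN^{2/5}r^{d_f}\ge\lam r^{d_f}$, and we apply \eqref{e:seed} and Proposition \ref{P:big}.

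Finally, choose $K$ so large that $\sC(m,N)\cap\sG_K(m,N)$ has probability at least $\frac12e^{-CN}$. On this event, \eqref{e:fpp} and Lemma \ref{L:corr} give
\begin{equation}\label{e:thinball}
V(0,\delta Nm^\kappa/100)\le|D|\le CNm^2 .
\end{equation}
Taking $m=\lfloor A^{-1}(r^{3/5}/\lam)^{4/3}\rfloor$ and $N=\lceil100r/(\delta m^\kappa)\rceil$, with $A$ large, gives the lower bound in \eqref{e:small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:vol}]
The upper bounds in Theorem \ref{T:tails}, the Borel--Cantelli lemma along $r=2^j$, and monotonicity in $r$ show that the $\limsup$ is finite and the $\liminf$ is positive.

Let $N_i$ be the largest power of $8$ below $\eps\log i$, where $\eps$ is a small constant. By Lemma \ref{L:BC}, the event of Proposition \ref{P:big} with parameters $m_i,N_i$ occurs infinitely often. For these $i$ and $r=C_1N_im_i^\kappa$ we have $V(0,r)\ge cN_i^{2/5}r^{d_f}$. Since $N_i\asymp\log\log r$, the $\limsup$ is positive.

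For large $i$, the events $\sC(m_i,N_i)$ are decreasing, depend on disjoint sets of edges, and have probability at least $1/i$. Applying \eqref{e:NA} to their complements shows that infinitely many of them occur. If $K$ is large, Proposition \ref{P:animal} and the Borel--Cantelli lemma then give that, almost surely,
\begin{equation}\label{e:io}
\sC(m_i,N_i)\cap\sG_K(m_i,N_i)\cap\sG_K(m_i,N_i-2)\quad\text{occurs infinitely often.}
\end{equation}
By \eqref{e:thinball}, the $\liminf$ is finite.
\end{proof}

\section{Heat kernel bounds}\label{S:hk}

We begin with some standard inequalities that hold for each realisation of $\sU$. Let $\tau_A$ be the hitting time of $A$ by $X$. Write $\sE(f)$ for the sum of $(f(x)-f(y))^2$ over the edges of $\sU$, and $\Reff$ for the effective resistance. Thus $\Reff(x,y)=d(x,y)$.

For $t\ge1$ set $g_t(x,y)=\sum_{k\ge0}e^{-k/t}p_k(x,y)$. The $\mu$-integral of $g_t(x,\cdot)$ is at most $2t$, so some $y\in B(x,r)$ has $g_t(x,y)\le2t/V(x,r)$. Counting the visits to $x$ before and after $\tau_y$ gives
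\[g_t(x,x)\le d(x,y)+g_t(y,x)\le r+2t/V(x,r).\]
An excursion from $x$ hits $A$ with probability $1/(\mu(\{x\})\Reff(x,A))$. Decomposing at the last visit to $x$ before $\tau_A$, we obtain
\begin{equation}\label{e:lap}
E_xe^{-\tau_A/t}\le\frac{r+2t/V(x,r)}{\Reff(x,A)} .
\end{equation}
Since $p_{2n}(x,x)$ is non-increasing in $n$, the bound on $g_n(x,x)$ also gives
\begin{equation}\label{e:ub}
p_{2n}(x,x)\le C\big(r/n+1/V(x,r)\big).
\end{equation}
Lastly, by Cauchy--Schwarz,
\begin{equation}\label{e:lb}
p_{2n}(0,0)\ge P_0(X_n\in A)^2/\mu(A).
\end{equation}

\subsection{The averaged heat kernel}

\begin{lemma}\label{L:hit}
For $R,n\ge1$,
\[\bE\sup_{|w|\ge R}P_0(\tau_w\le n)\le C\exp\big\{-c(R^{13/4}/n)^{4/9}\big\}.\]
\end{lemma}

\begin{proof}
We may assume that $n\ge R$. Take $\delta$ from Proposition \ref{P:animal} with $K=1$, and set
\[m=\lceil A(n/R)^{4/9}\rceil,\qquad N=\lfloor R/m\rfloor,\qquad t=\delta^4m^{13/4}/20,\]
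where $A$ is a large constant. The bound is trivial if $N=0$. Otherwise $N\asymp(R^{13/4}/n)^{4/9}$. For large $A$ we have $t\ge1$ and $n/t\le20\delta^{-4}A^{-9/4}R/m\le N/100$.

Suppose that $\sG_1(m,N)$ occurs and $|w|\ge R$. Let $y_1,\dots,y_k$ be the good vertices on $\gam(0,w)$ given by (i). By \eqref{e:good} and \eqref{e:lap} with $r=s/10$,
\[E_{y_j}e^{-\tau_{y_{j+1}}/t}\le\frac{s/10+s/10}{s}=\frac15 .\]
As $\sU$ is a tree, the walk hits $y_1,\dots,y_k$ in order on its way to $w$. The strong Markov property gives
\[P_0(\tau_w\le n)\le e^{n/t}5^{1-k}\le5e^{-N/50}.\]
The complement of $\sG_1(m,N)$ contributes at most $2e^{-N}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{T:avg}]
It is enough to bound $\bE p_n(0,x)$ for $n\ge4$. Let
\[\Pi=\max_{y\in Q(0,|x|)}p_{2\lfloor n/4\rfloor}(y,y).\]
By Cauchy--Schwarz, $p_k(y,y')\le\Pi$ for all $y,y'\in Q(0,|x|)$ and $k\ge n/2$.

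Put $\ell=\lceil n^{4/13}\rceil$. On $F(\lam,\ell)$, the bound \eqref{e:ub} with $r=\ell^\kappa$ gives $p_{2\lfloor n/4\rfloor}(y,y)\le C\lam n^{-8/13}$ for all $y\in Q(0,\ell)$. Covering $Q(0,|x|)$ by translates of $Q(0,\ell)$ and using (I1), we get
\[\bE\,\Pi^2\le C(1+|x|n^{-4/13})^2\,n^{-16/13}.\]
This proves the result for $|x|\le1$.

For $|x|\ge2$, let $R=\lfloor|x|/2\rfloor$, and choose $w\in\gam(0,x)$ with $|w|=R$. Then also $|w-x|\ge R$. We split the trajectory as in \cite[Theorem 4.9]{BK}. If it goes from $0$ to $x$ in $n$ steps, then either it or its time reversal visits $w$ by time $n/2$. By reversibility and the strong Markov property,
\[p_n(0,x)\le\Pi\,\big(P_0(\tau_w\le n/2)+P_x(\tau_w\le n/2)\big).\]
Cauchy--Schwarz, Lemma \ref{L:hit} and translation invariance now yield
\[\bE p_n(0,x)\le Cn^{-8/13}(1+|x|n^{-4/13})\exp\big\{-c(|x|n^{-4/13})^{13/9}\big\}.\]
The polynomial factor is absorbed by decreasing $c$.
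\end{proof}

\subsection{Large values of the quenched heat kernel}

\begin{proof}[Proof of \eqref{e:hksup}]
The $\limsup$ is finite by Theorem \ref{T:vol} and \eqref{e:ub} with $r=n^{5/13}(\log\log n)^{3/13}$.

To see that it is positive, take a large $i$ for which the event in \eqref{e:io} occurs. Write $m=m_i$ and $N=N_i$, and let $D$ be as in Lemma \ref{L:corr}. We first bound $\Reff(0,D^c)$ from below. Let $f(x)$ be the number of trunk vertices of $D\setminus\{0\}$ on $\gam(0,x)$. The set $D$ is covered by an animal with at most $100N$ boxes, so $\sE(f)\le MNm^\kappa$ by (ii).

If $x\notin D$, then $\gam(0,x)$ leaves $Q(0,Nm)$. Stop this path when it first reaches distance $(N-2)m$ from $0$, and apply (i) to obtain $y_1,\dots,y_k$. For $j\ge2$, the vertex $y_j$ and the next $\lfloor s\rfloor$ vertices of $\gam(0,x)$ lie in $Q(y_j,m)\subseteq Q(0,(N-1)m)$. They are trunk vertices of $D$, because the path behind them has diameter more than $4m$ and the path ahead leaves $Q(0,Nm)$. Thus $f\ge(k-1)s\ge cNm^\kappa$ on $D^c$, while $f(0)=0$. By the Dirichlet principle,
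\[\Reff(0,D^c)\ge c_3Nm^\kappa .\]

Let $r=c_3Nm^\kappa/20$. Since $N\asymp\log\log r$, Theorem \ref{T:vol} gives $V(0,r)\ge c_4Nm^2$, with $c_4>0$ independent of $i$. Take $n=\lfloor c_4rNm^2/2\rfloor$, which is of order $N^2m^{13/4}$. By \eqref{e:lap}, $P_0(\tau_{D^c}\le n)\le e/10$. So, by \eqref{e:lb},
\[p_{2n}(0,0)\ge\frac c{Nm^2}\ge c'N^{3/13}n^{-8/13}.\]
Since $N\asymp\log\log n$, this completes the proof.
\end{proof}

\subsection{A lower bound for the quenched heat kernel}

\begin{lemma}\label{L:confine}
Let $N$ be large and $m\ge N^{16}$. With probability at least $1-Ce^{-N}$,
\[p_{2n}(0,0)\ge c(Nm)^{-2}\qquad\text{for all }n\le cN^2m^{13/4}/(\log N)^2 .\]
\end{lemma}

\begin{proof}
Put $L=Nm$ and $\lam=N^{17}$, and suppose that $\sG_1(m,N)\cap F(\lam,4L)$ occurs. Root $\sU$ at $0$. Let $Y$ be the set of vertices at which paths from $0$ to $Q(0,3L)^c$ first leave $Q(0,L)$.

Each $y\in Y$ has a descendant $y'$ with $|y'|=3L$. The ball $B(y',(L/\lam)^\kappa)$ lies in $Q(y',L)$, and so consists of descendants of $y$. These balls are therefore disjoint. Each has volume at least $\lam^{-3}L^2$, so $|Y|\le CN^{51}$.

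Fix $y\in Y$. Stop $\gam(0,y)$ when it has met $N$ boxes, and take $y_1,\dots,y_k$ from (i). All vertices between $y_2$ and $y_k$ are trunk vertices, so $d(y_2,y_k)\le MNm^\kappa$ by (ii). For a small constant $\eps$, set
\[q=\lfloor\eps N/\log N\rfloor,\qquad h=\lfloor(k-2)/q\rfloor\ge N/(100q),\qquad z_j=y_{2+jq}\quad(0\le j\le h).\]
We have $d(z_j,z_{j+1})\ge qs$ for all $j<h$, and $d(z_j,z_{j+1})\le200Mqm^\kappa$ for at least half of these $j$. For the latter indices, $V(z_j,r)\ge q\delta^3m^2$, where $r=(200M+1)qm^\kappa$.

Let $t=rq\delta^3m^2/2$ and $j_0=\lceil4r/(qs)\rceil$. Note that $j_0$ is a constant that does not depend on $\eps$. For each of the above indices with $j+j_0\le h$, \eqref{e:lap} gives $E_{z_j}\exp(-\tau_{z_{j+j_0}}/t)\le1/2$. We can choose at least $h/(2j_0)-2$ of them at mutual distance at least $j_0$. Hence, if $\eps$ is small,
\[E_0e^{-\tau_y/t}\le2^{2-h/(2j_0)}\le N^{-52}.\]
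Summing over $y$ gives $P_0(\tau_Y\le t)\le1/2$. The walk cannot leave $Q(0,3L)$ before $\tau_Y$, so the result follows from \eqref{e:lb} with $A=Q(0,3L)$.
\end{proof}

\begin{proof}[Proof of \eqref{e:hkinf} for $\alpha>10/13$]
For $n=2^j$, take $N=\lceil2\log j\rceil$, and let $m$ be the least integer for which $n$ is in the range of Lemma \ref{L:confine}. The Borel--Cantelli lemma and monotonicity show that, almost surely, for all large $n$,
\[p_{2n}(0,0)\ge cn^{-8/13}(\log\log n)^{-10/13}(\log\log\log n)^{-16/13}.\qedhere\]
\end{proof}

\section{Small values of the quenched heat kernel}\label{S:spread}

We now show that Lemma \ref{L:confine} is almost sharp. At cost $e^{-CN}$, we build a tree of corridors which spreads the walk over nearly $(Nm)^2$ vertices in time about $N^2m^{13/4}$. In this section $\sU$ is rooted at $0$, and $\|\cdot\|$ is the norm of $L^2(\mu)$. Constants with a subscript $b$ may depend on the branching parameter $b$. The others may not.

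\begin{prop}\label{P:spread}
There exists $C_*$ such that the following holds. Let $b\ge2$ be an integer, let $J$ and $m$ be sufficiently large integers in terms of $b$, and put $N=J^2(8b)^{2J}$. Let $T$ be an $(m,J)$-seed. With $\bP_T$-probability at least $e^{-C_bN}$, there is a set $Y\subset\bZ^2\setminus\{0\}$ with the following properties.
\begin{itemize}
\item[(a)] The component $D$ of $0$ in $\sU\setminus Y$ has outer boundary $Y$ in $\sU$, and $D\subseteq Q(0,2Nm)$. For $f$ supported in $D$, $\|f\|^2\le C_bN^2m^{13/4}\sE(f)$.
\item[(b)] $P_0(X_{\tau_Y}=y)\le(C_*/b^2)^J$ for each $y\in Y$.
\item[(c)] There are disjoint subtrees $B_y\ni y$, $y\in Y$, contained in $Q(0,2Nm)\cap B(0,C_bNm^\kappa)$, with $|B_y|\ge c_bNm^2/J^2$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: the template.} Set
\[\beta=8b,\qquad L_j=\beta^{-j}Nm,\qquad w_j=\beta^jm,\qquad\ell=L_J=J^2w_J .\]
The square of generation $0$ is $[0,L_0]^2$. Let $S$ be a square of generation $j<J$, of side $L_j$. Use coordinates with unit $L_{j+1}$, in which $S=[0,8b]^2$. The \emph{comb} of $S$ is
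\[([0,4b]\times\{0\})\cup\bigcup_{p=1}^b(\{4p\}\times[0,4b]).\]
For $1\le p,q\le b$, the square $S$ has a \emph{child} $[4p+1,4p+2]\times[4q,4q+1]$, of generation $j+1$. It is joined to the comb by the \emph{link} $[4p,4p+1]\times\{4q\}$.

Let $H_j$ be the union of the combs and links of the squares of generation $j$. Then $H=\bigcup_{j<J}H_j$ is a subtree of the grid $\ell\bZ^2$, which we root at $0$. Its \emph{edges} are the segments of length $\ell$ of that grid. The length of $H_j$ is at most $C_bb^{2j}L_j$, so
\begin{equation}\label{e:cost}
\sum_{j<J}\frac{\operatorname{length}(H_j)}{w_j}\le C_bN\sum_{j}64^{-j}\le C_bN .
\end{equation}
For $0<a\le30$, let $\Omega_a\subset\bR^2$ be the union over $j$ of the closed $\ell^\infty$-neighbourhoods of $H_j$ of radius $aw_j$. Since $w_j\le\ell/J^2$, for large $J$ this is a thin polygonal neighbourhood of the tree $H$, and is a topological disc. We describe positions along an edge of $H$ by the fraction of its length, measured from the end nearer to the root.

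\smallskip\emph{Step 2: the core.} Order the edges of $H$ so that each follows its parent edge, and so that the comb of each square precedes the links of that square. For an edge $e\subseteq H_j$ from $v$ to $v'$, add to the current tree the branch $\gam_e$ of $\sU$ from $v'$. We require the conclusions of Lemma \ref{L:tube} with $x=v'$ and $y=v$. The mesh is $w_j$ if $e$ belongs to a link, and $\lfloor w_j/A\rfloor$ if it belongs to a comb, where $A=A(b)$ is chosen below. By \eqref{e:cost}, all of these requirements are met with probability at least $e^{-C_bN}$. We call the resulting tree, including $T$, the \emph{core}. It lies in $\Omega_4$.

The branch $\gam_e$ meets the other branches and the seed only within distance $Cw_J$ of the ends of $e$, and it retreats by at most $6w_j$. So any vertex of $\gam_e$ with position in $[\frac18,\frac78]$ separates the branches of the descendants of $e$ from the seed and all other branches.

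For a square $S$ of generation at least $1$, let $e$ be the last edge of the link leading to $S$, and choose $u_S\in\gam_e$ at position $\frac12$. Here and below positions are rounded to the lattice. For the square of generation $0$ put $u_S=0$. Define
\[Y=\{u_S:S\text{ has generation }J\}.\]

We now prove (b). Put $\rho_j=L_{j+1}w_j^{1/4}$, so that $\rho_{j+1}=\beta^{-3/4}\rho_j$ and $\rho_0\le Nm^\kappa$. Let $S$ have generation $j<J$. The branches of its comb form a subtree $K_S$, of total length at most $Cb^2A^{-1/4}\rho_j$. We choose $A$ so that this is at most $\rho_j/b^2$.

The link to a child $S'$ is attached at a vertex $a_{S'}\in K_S$. By Lemma \ref{L:tube}(b) and (c), applied to each of its edges, $c\rho_j\le d(a_{S'},u_{S'})\le C\rho_j$. The subtree spanned by $Y\cup\{0\}$ does not branch between these two vertices. The resistance $R_{S'}$ from $a_{S'}$ to $Y$ through this link therefore satisfies
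\[c\rho_j\le R_{S'}\le C\sum_{j'\ge j}\rho_{j'}\le C'\rho_j .\]

The hitting distribution of $Y$ is given by the unit current from $0$ to $Y$, with $Y$ at potential zero. Let $I_S$ be the current through $u_S$. The potential at $a_{S'}$ is $I_{S'}R_{S'}$. The $b^2$ currents $I_{S'}$ sum to $I_S$, so the least of these potentials is at most $C'\rho_jI_S/b^2$. Any two of them differ by at most $\rho_jI_S/b^2$, by the bound on the length of $K_S$. Hence $I_{S'}\le C_*I_S/b^2$ for every child, and (b) follows by iteration.

\smallskip\emph{Step 3: the shield.} Fix a link $e_*\subseteq H_{J-1}$. It is a single horizontal edge, which ends at a leaf of $H$. Consider the curve which starts on $\partial\Omega_{20}$ above $e_*$ at position $\frac34$, sets off away from the leaf, and follows $\partial\Omega_{20}$ around $H$ until it is below $e_*$ at position $\frac78$. It then goes straight to a vertex of $\gam_{e_*}$ at that position.

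We make the next walk in Wilson's algorithm follow this curve and hit the core, using mesh $\lfloor w_j/\beta\rfloor$ alongside $H_j$. Consecutive meshes differ by a factor at most $2\beta$, so each leg has probability at least $c_b$. By \eqref{e:cost}, the whole event has probability at least $e^{-C_bN}$. We call the new branch the \emph{shield}, and let $T'$ be its union with the core. The shield is attached to a proper descendant of a vertex of $Y$.

Except near its end, the shield lies in the annulus $\Omega_{30}\setminus\Omega_{10}$, and it does not pass around the tip of $e_*$. Stop it when it first reaches position $\frac34$ below $e_*$, and close it up with a vertical segment, which we call the \emph{gate}. The annulus becomes simply connected when it is cut at the tip of $e_*$, so within the annulus the stopped shield can be deformed to the corresponding arc of $\partial\Omega_{20}$. The closed curve therefore winds once around each core vertex on the root side of the gate, and not at all around points outside $\Omega_{30}$. Consequently,
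\begin{equation}\label{e:sep}
\text{every lattice path from such a vertex to $\Omega_{30}^c$ meets the shield or the gate.}
\end{equation}

\smallskip\emph{Step 4: the rest of the tree.} Call a path of $\sU$ \emph{new} if it uses no edge of $T'$. We claim that each of the following has $\bP_{T'}$-probability tending to $1$ as $J\to\infty$, uniformly in $m$ and $T'$.
\begin{itemize}
\item[(E1)] Every new path in $\Omega_{30}$ has diameter less than $\ell/10$.
\item[(E2)] Every new path in $Q(0,2Nm)$ of diameter at most $\ell$ has length at most $Nm^\kappa$.
\item[(E3)] Property (c) holds.
\end{itemize}
The failures of (E1) and (E2) are increasing events that do not involve the edges of $T'$. By \eqref{e:dom} we may estimate them under $\bP$.

For (E1), divide each edge of $H$ into $100$ equal pieces. A path in $\Omega_{30}$ of diameter at least $\ell/10$ crosses lengthwise the strip around some piece that is not at the end of its edge. It then crosses each of $cJ^2$ fixed disjoint rectangles of dimensions $(k+1)\times k$, where $k=60w_j$ is the width of the strip. By self-duality, each of these is crossed with probability $1/2$. There are at most $C\beta^{2J}$ pieces, so by \eqref{e:NA} the failure probability is at most $C\beta^{2J}2^{-cJ^2}$.

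For (E2), suppose that $F(\lam,2Nm)$ occurs with $\lam=N^{1/20}$. A path of diameter at most $\ell$ and length $3k\ell^\kappa$ carries $k$ disjoint balls of radius $\ell^\kappa$. Each has volume at least $\ell^2/\lam$, and all lie in a square of side $4\lam\ell$. So the length of the path is at most $C\lam^3\ell^\kappa$. Since $\ell=JN^{1/2}m$, this is less than $Nm^\kappa$ for large $J$.

For (E3), let $y\in Y$ lie on $\gam_e$, and write $w=w_{J-1}$. Choose $cJ^2$ vertices $z\in\gam_e$ with positions in $[\frac9{16},\frac58]$, such that the sets $Q(z,5w)$ are disjoint. These sets meet $T'$ only in descendants of $y$ on $\gam_e$. Consider the event that at least $cw^2$ vertices are joined to $\gam_e$ by paths in $Q(z,5w)$ of length at most $Cw^\kappa$. By the last paragraph of the proof of Proposition \ref{P:big}, it has $\bP_{T'}$-probability at least $c$. These events are increasing, so by \eqref{e:NA} for $\bP_{T'}$ they all fail with probability at most $e^{-cJ^2}$. If one occurs, let $B_y$ consist of its paths and the part of $\gam_e$ beyond $y$, including $y$. All vertices of $B_y$ are within distance $C\sum_j\rho_j+m^\kappa\le CNm^\kappa$ of $0$. Since $w^2=Nm^2/(\beta J)^2$ and $|Y|=b^{2J}$, the claim follows.

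\smallskip\emph{Step 5: proof of (a).} Suppose that (E1)--(E3) hold. The set $D$ consists of core vertices and new paths attached to them. These core vertices are on the root side of the gate, at distance at least $\ell/5$ from it. A new path from one of them cannot meet the shield, since $\sU$ has no cycles. By \eqref{e:sep} and (E1), it stays in $\Omega_{30}$ and has diameter less than $\ell/10$. By (E2), its length is at most $Nm^\kappa$. In particular $D\subseteq Q(0,2Nm)$.

For $S$ of generation $j<J$, let $D_S$ be the subtree formed by $u_S$ and its descendants, with the proper descendants of $u_{S'}$ removed for each child $S'$. These subtrees are edge-disjoint and cover $D$. Each has $d$-diameter at most $R:=CNm^\kappa$. Moreover $D_S$ lies in the part of $\Omega_{30}$ within $2\ell$ of the comb and links of $S$, and only generations up to $j+1$ contribute to this part. Hence $|D_S|\le C_bL_jw_j=C_bNm^2$.

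Let $f$ be supported in $D$, and let $\sE_S(f)$ be its energy on $D_S$. For $x,x'\in D_S$,
\begin{equation}\label{e:cell}
f(x)^2\le2f(x')^2+2R\,\sE_S(f).
\end{equation}
Take $x=u_S$, average over the $b^2$ choices $x'=u_{S'}$, and sum over $S$. Since $f$ vanishes on $Y$, the sum $\Sigma=\sum_Sf(u_S)^2$ satisfies $\Sigma\le2b^{-2}\Sigma+2R\,\sE(f)$. So $\Sigma\le4R\,\sE(f)$. Applying \eqref{e:cell} again, now with $x'=u_S$, gives $\|f\|^2\le C_bNm^2R\,\sE(f)$, as required.
\end{proof}

\begin{lemma}\label{L:small}
Suppose that (a)--(c) of Proposition \ref{P:spread} hold. Let $t_0=C_bN^2m^{13/4}$ be the constant in (a), and let $n=4\lceil t_0\log N\rceil$. Then
\[p_{2n}(0,0)\le\frac{C_bJ^2}{Nm^2}\Big((C_*/b^2)^J+N^{-1}\Big).\]
\end{lemma}

\begin{proof}
We use the continuous-time walk $\bar X$ with unit jump rate, generator $\Delta$ and heat kernel $h_t$. Let $\tau$ be its hitting time of $Y$, and $h^D_t$ its heat kernel when killed at $\tau$. A Poisson variable of mean $n$ is even and at most $2n$ with probability at least $c$, so $p_{2n}(0,0)\le Ch_n(0,0)$.

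Write $t=n/4$, $v=c_bNm^2/J^2$ and $\pi=(C_*/b^2)^J$. For any function $g$, the inequality \eqref{e:cell} holds with $D_S$ replaced by any subtree, and $R$ by its $d$-diameter. Averaging over the sets $B_y$ gives
\begin{equation}\label{e:trace}
g(0)^2+\sum_{y\in Y}g(y)^2\le4v^{-1}\|g\|^2+C_bNm^\kappa\sE(g).
\end{equation}
Let $\|f\|=1$ and $f_u=e^{u\Delta}f$. For $u\in[t/2,2t]$, the spectral theorem shows that $g=f_u$ and $g=t\,\partial_uf_u$ satisfy $\|g\|\le1$ and $\sE(g)\le C/t$. For these functions the right-hand side of \eqref{e:trace} is at most $C_b/v$. In particular, $h_t(0,0)=\sup_ff_{t/2}(0)^2\le C_b/v$. Also,
\[\sum_{y\in Y}\sup_{t\le u\le2t}f_u(y)^2\le\frac2t\int_t^{2t}\sum_{y\in Y}\big(f_u(y)^2+(t\,\partial_uf_u(y))^2\big)\,du\le\frac{C_b}v .\]

By the strong Markov property,
\[f_{2t}(0)=E_0[f_{2t-\tau}(\bar X_\tau);\tau\le t]+E_0[f_t(\bar X_t);\tau>t].\]
By (b) and the previous display, the square of the first term is at most $C_b\pi/v$. By (a), the square of the second is at most
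\[h^D_{2t}(0,0)\le e^{-t/t_0}h_t(0,0)\le C_b/(Nv).\]
Since $h_{4t}(0,0)=\sup_ff_{2t}(0)^2$, the result follows.
\end{proof}

\begin{proof}[Proof of \eqref{e:hkinf} for $\alpha<10/13$]
Let $\eps>0$. We have $(C_*/b^2)^J=(64C_*)^JJ^2/N$. Fix $b$ so large that this is at most $N^{-1+\eps}$ for all large $J$. The time $n$ in Lemma \ref{L:small} satisfies $n^{8/13}\le C_b(N^2\log N)^{8/13}m^2$. So, on the event of Proposition \ref{P:spread} and for large $J$,
\[n^{8/13}p_{2n}(0,0)\le N^{16/13-2+2\eps}=N^{-10/13+2\eps}.\]

The existence of a set $Y$ satisfying (a)--(c) is determined by the edges in $Q(0,3Nm)$. Take $m=m_i$, and let $J=J_i$ be the largest integer for which $e^{-C_bN}\ge1/i$. Then $N\asymp\log i\asymp\log\log n$, with constants depending on $b$. By Lemma \ref{L:BC} with $k_i=J_i$, the event occurs for infinitely many $i$, almost surely. Since $\eps$ was arbitrary, this completes the proof of Theorem \ref{T:hk}.
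\end{proof}

\end{document}
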